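\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remar}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}
\title{Hermitian theta series of weight $12$ over the Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

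\begin{abstract}
We show by an elementary argument that the space of Hermitian cusp forms of weight $12$ over the Eisenstein integers is one-dimensional in each degree from $1$ to $4$. This gives a short proof of the theorem of Dummigan and Fretwell on the five even unimodular Eisenstein lattices of rank $12$. That theorem identifies the first non-zero theta series of the Hecke eigenvectors as Ikeda and Miyawaki lifts, determines their global Arthur parameters, and includes a conjecture of Hentschel, Krieg and Nebe. We use neither the Siegel--Weil formula, nor the doubling method, nor any machine computation of neighbours.
\end{abstract}

\subjclass[2020]{11F55, 11F27, 11E39, 11H55}
\keywords{Hermitian modular forms, theta series, even unimodular lattices, Ikeda lifts, reduction theory}

\maketitle

\section{Introduction}
Hentschel, Krieg and Nebe \cite{HKN} classified the Hermitian lattices of rank $12$ over the Eisenstein integers that are even and unimodular over $\Z$. There are five, $L_1,\ldots,L_5$. Guided by the work of Nebe and Venkov \cite{NV} on the Niemeier lattices, they examined the cusp forms spanned by their theta series, and conjectured that
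\begin{equation}\label{HKN}
\theta^{(m)}(L_1)-30\,\theta^{(m)}(L_2)+135\,\theta^{(m)}(L_3)-160\,\theta^{(m)}(L_4)+54\,\theta^{(m)}(L_5)
\end{equation}
is zero for $m=3$ and an Hermitian Ikeda lift for $m=4$.

Dummigan and Fretwell proved this conjecture as part of a complete description of the genus \cite[Proposition 11.1, Remark 11.2]{DF}. For each of the five Hecke eigenvectors they found the degree, the first non-zero theta series and the global Arthur parameter. Their method, adapted from Ikeda \cite[\S 7]{I2} and Chenevier and Lannes \cite{CL}, rests on an Hermitian version of B\"ocherer's criterion for a cusp form to be a combination of theta series. That criterion requires the doubling method, the Siegel--Weil formula beyond the range of convergence, and the non-vanishing of local zeta integrals at $3$ and $\infty$. The eigenvectors are then recognised from a neighbour matrix found by computer \cite{DS}. We know of no other proof.

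We reprove this result in full, as Theorem \ref{main}. (The separate results of \cite{DF} over real quadratic fields are not considered here.) In place of the criterion we show that the cusp forms of weight $12$ and degree $n\leq 4$ form a space of dimension at most $1$ (Proposition \ref{vanish}). Given a non-zero cusp form, we take the first lattice, in the sense of Korkine--Zolotareff reduction, at which it has a non-zero Fourier coefficient. Three facts about modular forms for $\SL_2(\Z)$, and the covering radii of $A_2$, $D_4$ and $E_6$, force this lattice to be $A_2$, $D_4$, $E_6$ or $E_8$. A Vandermonde determinant then shows that every form of weight $12$ and degree at most $4$ is a combination of theta series. The eigenvectors turn out to be the orthogonal polynomials in the number of roots.

To identify the theta series, we quote only the classification of the five lattices, the modularity of theta series and the existence of non-zero Ikeda lifts. To read off the Arthur parameters we also quote, as \cite{DF} do, the standard $L$-functions of the lifts and the unramified theta correspondence. None of these results says that any given form is a combination of theta series.

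The tools are classical. The combination of Fourier--Jacobi expansions with reduction theory \cite{KZ} to prove vanishing goes back to Eichler \cite{E}. Poor and Yuen \cite{PY} gave much sharper vanishing theorems for Siegel forms, and Xia \cite{X} gave general bounds for Hermitian forms. Our use of Taylor coefficients follows \cite[\S 3]{EZ}, and our use of weight $14$ is modelled on Venkov's treatment of the Niemeier lattices \cite[Chapter 18]{CS}. The idea of expressing theta series as polynomials in the Coxeter number appears in work of Nagaoka and Takemori \cite{NT1}, who also studied the five lattices in degree $2$ \cite{NT2}. In degree $2$ the dimension is known from the structure theorem of Dern and Krieg \cite{DK}. We have not found it in the literature for degrees $3$ and $4$.

In \S 2 we fix notation and state the results that we quote. The bound on the dimension is proved in \S 3, and in \S 4 we apply it to the five lattices.

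\section{Preliminaries}
Throughout, $E=\Q(\sqrt{-3})$, $\OO$ is its ring of integers, $e(z)=\exp(2\pi iz)$ and $q=e(\tau)$.

\subsection{Hermitian lattices}\label{lat}
A {\em lattice} is a free $\OO$-module $M$ of finite rank with a positive-definite $E$-valued Hermitian form $\langle\,,\rangle$, linear in the second variable. Put $Q(y)=\langle y,y\rangle$ and $y\cdot y'=2\,\mathrm{Re}\langle y,y'\rangle$. We regard $M$ as a $\Z$-lattice by means of $y\cdot y'$, and write $M^*$ for its dual. Multiplying the form by $d>0$ gives a lattice $M(d)$. A {\em root} is a vector with $Q(y)=1$. We call $M$ {\em even} if $Q(M)\subseteq\Z$. Equivalently, its Gram matrix has diagonal entries in $\Z$ and all entries in $\OO/\sqrt{-3}$.

Let $N$ be even, let $\ell\in N^*$, and let $t>Q(\ell)$ be an integer. Define
$$N[\ell,t]:=N\oplus\OO v,$$
where $Q(v)=t$ and the orthogonal projection of $v$ to $N\otimes\R$ is $\ell$. This lattice is even, and every even lattice $N\oplus\OO v$ arises in this way. Multiplying $v$ by a unit and adding an element of $N$ shows that
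\begin{equation}\label{shift}
N[\ell,t]\simeq N[\ell',t']\quad\text{if }\ell'\in\OO^\times\ell+N\text{ and }t'-Q(\ell')=t-Q(\ell).
\end{equation}
We call $\ell\in N\otimes\R$ {\em reduced} if it is a shortest vector of $\ell+N$.

We need the covering radii and deep holes of three root lattices \cite[Chapter 4, \S\S 6--8]{CS}. For $R=A_2,D_4,E_6$ respectively, put
$$\rho_1=\tfrac13,\qquad \rho_2=\tfrac12,\qquad \rho_3=\tfrac23 .$$
Then $R^*/R$ has order $3,4,3$, and a reduced $\ell\in R\otimes\R$ satisfies $Q(\ell)\leq\rho_r$, with equality if and only if $\ell\in R^*\setminus R$.

Let $R_1=\OO$ with $Q(y)=|y|^2$, which is $A_2$ as a $\Z$-lattice. For $r=1,2,3$ define
$$R_{r+1}:=R_r[\ell,1],\qquad \ell\in R_r^*\setminus R_r\text{ reduced}.$$
As a $\Z$-lattice, $R_{r+1}$ is generated by roots and has determinant $3(1-\rho_r)^2\det R_r$. So $R_2,R_3,R_4$ are successively $D_4,E_6,E_8$. The $\OO$-module $R_r^*/R_r$ is $\OO/\sqrt{-3}$ or $\OO/2$, and $\OO^\times$ acts transitively on its non-zero elements. Hence, by \eqref{shift}, the isometry class of $R_{r+1}$ does not depend on $\ell$.

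\subsection{Hermitian modular forms and theta series}
Let $\MM_n$ be the space of Hermitian modular forms of weight $12$ and trivial character for $U_{n,n}(\Z)\subset\GL_{2n}(\OO)$, with $\MM_0=\C$. A form $F\in\MM_n$ has an expansion
$$F(Z)=\sum_{T}a(T)\,e(\tr(TZ)),$$
over positive semi-definite Hermitian matrices $T$ with diagonal entries in $\Z$ and entries in $\OO/\sqrt{-3}$. Since $u^{12}=1$ for every unit $u$, we have $a({}^t\overline UTU)=a(T)$ for $U\in\GL_n(\OO)$. So we may write $a(M)$ for the coefficient at a Gram matrix of an even lattice $M$ of rank $n$. The space $\CS_n$ of cusp forms is the kernel of the Siegel operator $\Phi:\MM_n\to\MM_{n-1}$. As $\OO$ is principal, it consists of the forms supported on $T>0$.

By \cite[Theorem 2]{HKN}, the lattices of rank $12$ that are even and unimodular over $\Z$ fall into five classes, which form one genus. In the following table, $x_j$ is the number of roots divided by $72$.
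\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$j$ & root system of $L_j$ & $x_j$ & $|\Aut(L_j)|$\\\hline
$1$ & $3E_8$ & $10$ & $2^{22}\cdot3^{16}\cdot5^3$\\
$2$ & $4E_6$ & $4$ & $2^{16}\cdot3^{17}$\\
$3$ & $6D_4$ & $2$ & $2^{21}\cdot3^{9}\cdot5$\\
$4$ & $12A_2$ & $1$ & $2^{7}\cdot3^{15}\cdot5\cdot11$\\
$5$ & $\emptyset$ & $0$ & $2^{14}\cdot3^{8}\cdot5^2\cdot7\cdot11\cdot13$\\\hline
\end{tabular}
\end{center}
(The last group is $6.\mathrm{Suz}$. The factor $7$ is missing from the arXiv version of \cite{HKN}.) The theta series
$$\theta^{(m)}(L_j)(Z):=\sum_{y\in L_j^m}e\bigl(\tr\bigl((\langle y_r,y_s\rangle)_{r,s}\,Z\bigr)\bigr)$$
belongs to $\MM_m$ \cite{CR}, \cite[Theorem 2.1]{HN}. We put $\theta^{(0)}(L_j)=1$.

\subsection{Algebraic modular forms and global Arthur parameters}\label{GAP}
Let $W\simeq\C^5$ be the space of functions on the five classes. For $v,w\in W$ put
$$(v,w):=\sum_{j=1}^5\frac{v(L_j)\overline{w(L_j)}}{|\Aut(L_j)|},\qquad
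\Theta^{(m)}(v):=\sum_{j=1}^5\frac{v(L_j)}{|\Aut(L_j)|}\,\theta^{(m)}(L_j).$$
The {\em degree} of $v$ is the least $m$ for which $\Theta^{(m)}(v)\neq0$.

The Hecke algebra of the definite unitary group acts on $W$. Its part away from $6$ is commutative and closed under adjoints. An eigenvector $v$ for this part has a Satake parameter $t_\pp(v)\in\GL_{12}(\C)$ at each prime $\pp\nmid6$ of $\OO$. Likewise an eigenform $F\in\MM_m$ has parameters $t_\pp(F)\in\GL_{2m}(\C)$, and
$$L(\st,F,s):=\prod_{\pp\nmid6}\det(1-t_\pp(F)\Nm\pp^{-s})^{-1}.$$

For a cuspidal automorphic representation $\Pi$ of $\GL_k(\A_E)$, the symbol $\Pi[d]$ has Satake parameters
$$t_\pp(\Pi)\otimes\diag(\Nm\pp^{(d-1)/2},\Nm\pp^{(d-3)/2},\ldots,\Nm\pp^{(1-d)/2}).$$
Its parameter at infinity is formed in the same way, with $z/\overline z$ in place of $\Nm\pp$. We write $[d]$ when $\Pi$ is the trivial character. A formal sum $A$ of such symbols has parameters $t_\pp(A)$, given by direct sums, and an Euler product $L(A,s)$ over $\pp\nmid 6$.

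As in \cite[\S 10]{DF}, we say that $v$ has {\em global Arthur parameter} $A$ if two conditions hold. First, $t_\pp(v)$ is conjugate to $t_\pp(A)$ for all $\pp\nmid6$. Second, the exponents of $z/\overline z$ in the parameter of $A$ at infinity are $\pm\frac12,\pm\frac32,\ldots,\pm\frac{11}2$.

We quote the unramified theta correspondence, due to Y. Liu \cite[Appendix]{Liu} for unitary groups, following Rallis \cite{R}.

\begin{prop}\label{Liu}
Let $v\in W$ be a Hecke eigenvector away from $6$, and let $1\leq m\leq4$. If $\Theta^{(m)}(v)\neq0$, then it is a Hecke eigenform away from $6$, and $t_\pp(v)$ is conjugate to $t_\pp(\Theta^{(m)}(v))\oplus t_\pp([12-2m])$ for all $\pp\nmid6$.
\end{prop}

\subsection{Ikeda and Miyawaki lifts}
Let $\Delta$ be the normalised cusp form of weight $12$ for $\SL_2(\Z)$. Let
\begin{align*}
g&=q\pm12\sqrt{-5}\,q^2+\cdots\in S_{11}(\Gamma_0(3),\chi_{-3}),\\
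f&=q\pm6\sqrt{-14}\,q^2+\cdots\in S_{9}(\Gamma_0(3),\chi_{-3})
\end{align*}
be newforms, with either choice of signs. Neither has complex multiplication by $E$, since the coefficient at the inert prime $2$ is non-zero. Let $\Delta_{11}$, ${}^3\Delta_{10}$ and ${}^3\Delta_8$ be the base changes to $\GL_2(\A_E)$ of the unitary representations attached to $\Delta$, $g$ and $f$. Their exponents at infinity are $\pm\frac{11}2$, $\pm5$ and $\pm4$.

\begin{prop}\label{lifts}
\begin{enumerate}
\item The form $\Delta$ lies in $\CS_1$, and there are non-zero Ikeda lifts $I^{(2)}(g)\in\CS_2$ and $I^{(4)}(f)\in\CS_4$. These three forms are Hecke eigenforms, with standard $L$-functions $L(A,s)$ for $A=\Delta_{11}$, ${}^3\Delta_{10}[2]$ and ${}^3\Delta_8[4]$ respectively.
\item If the Miyawaki lift
$$\FFF_{f,\Delta}(Z):=\int_{\SL_2(\Z)\backslash\mathfrak H}I^{(4)}(f)\begin{pmatrix}Z&0\\0&\tau\end{pmatrix}\overline{\Delta(\tau)}\,(\mathrm{Im}\,\tau)^{10}\,d\tau$$
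is non-zero, then it is a Hecke eigenform in $\CS_3$, with standard $L$-function $L(\Delta_{11}\oplus{}^3\Delta_8[2],s)$.
\end{enumerate}
\end{prop}
Part (1) is due to Ikeda \cite[\S 5, Corollary 15.21, Theorem 18.1]{I1}, and part (2) to Atobe and Kojima \cite[Theorem 1.1]{AK}. The character $\det^{-6}$ appearing in those papers is trivial here.

\section{Cusp forms of weight $12$ and degree at most $4$}
Let $F\in\CS_n$, with $2\leq n\leq4$. Given an even lattice $N$ of rank $n-1$, put
$$c(\ell,t):=a(N[\ell,t])\qquad(\ell\in N^*,\ t\in\Z),$$
taken to be $0$ when $t\leq Q(\ell)$. Extend $y\cdot y'$ bilinearly to $N\otimes_\Z\C$, with $Q(z)=\frac12z\cdot z$.

\begin{lem}\label{jacobi}
\begin{enumerate}
\item If $c$ is not identically zero, then $c(\ell,t)\neq0$ for some pair with $t-Q(\ell)\leq(13-n)/12$.
\item If $z\in N\otimes_\Z\C$ and $Q(z)=0$, then $\sum_\ell c(\ell,1)(\ell\cdot z)^2=0$.
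\item If $c(\ell,1)=0$ for all $\ell$, then $\sum_\ell c(\ell,2)P(\ell)=0$ for every polynomial function $P$ on $N\otimes\R$ of degree less than $12$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a basis of $N$, with Gram matrix $S$. Write
$$Z=\begin{pmatrix}Z'&z_1\\{}^tz_2&\tau\end{pmatrix},$$
and identify the space of pairs $z=(z_1,z_2)$ with $N\otimes_\Z\C$, in such a way that $y\in N$ corresponds to $(y,\overline y)$. Then $Q(z)={}^tz_2Sz_1$, and the coefficient of $e(\tr(SZ'))$ in $F(Z)$ is
$$\phi(\tau,z)=\sum_{\ell,t}c(\ell,t)\,q^t\,e(\ell\cdot z).$$
The inversion in the last variable belongs to $U_{n,n}(\Z)$. It has automorphy factor $\tau^{12}$ and sends $(Z',z,\tau)$ to $(Z'-z_1{}^tz_2/\tau,\,z/\tau,\,-1/\tau)$. Therefore
\begin{equation}\label{jac}
\phi(-1/\tau,z/\tau)=\tau^{12}\,e(Q(z)/\tau)\,\phi(\tau,z).
\end{equation}

(1) By \eqref{shift}, $\phi=\sum_{\mu\in N^*/N}h_\mu(\tau)\vartheta_\mu(\tau,z)$, where
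$$\vartheta_\mu=\sum_{\ell\in\mu}q^{Q(\ell)}e(\ell\cdot z),\qquad h_\mu=\sum_tc(\ell,t)\,q^{t-Q(\ell)}\quad(\text{any }\ell\in\mu).$$
The $\vartheta_\mu$ are linearly independent functions of $z$. By Poisson summation, the vector $(\vartheta_\mu)$ satisfies \eqref{jac} with $n-1$ in place of $12$, up to a constant unitary matrix. So, with $k=13-n$, the Euclidean norm of $h=(h_\mu)$ satisfies
$$\|h(-1/\tau)\|=|\tau|^k\|h(\tau)\|,\qquad\|h(\tau+1)\|=\|h(\tau)\|.$$
Thus $\|h/\eta^{2k}\|^2$, where $\eta$ is Dedekind's function, is subharmonic and $\SL_2(\Z)$-invariant. If every exponent occurring in $h$ exceeded $k/12$, this function would tend to $0$ at the cusp. It would then vanish, by the maximum principle.

For the other two parts, let $\phi_j$ be the term of degree $j$ in the Taylor expansion of $\phi$ about $z=0$, so that
$$\phi_j(\tau,z)=\frac{(2\pi i)^j}{j!}\sum_{t\geq1}q^t\sum_\ell c(\ell,t)(\ell\cdot z)^j.$$

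(2) If $Q(z)=0$, then \eqref{jac}, applied to the multiples of $z$, shows that $\phi_2(\tau,z)$ is a cusp form of weight $14$ for $\SL_2(\Z)$. It is therefore zero.

(3) If $\phi_j$ is the first non-zero term, then \eqref{jac} shows that, for each $z$, $\phi_j(\tau,z)$ is a modular form of weight $12+j$. By hypothesis it is divisible by $\Delta^2$, so $j\geq12$. Hence $\sum_\ell c(\ell,2)(\ell\cdot z)^j=0$ for all $z$ and all $j<12$. Powers of linear forms span the polynomials, so the claim follows.
\end{proof}

\begin{prop}\label{vanish}
If $1\leq n\leq4$ and $F\in\CS_n$ is non-zero, then $a(R_n)\neq0$. In particular, $\dim\CS_n\leq1$.
\end{prop}
\begin{proof}
For $n=1$ the form $F$ is a multiple of $\Delta$, so suppose that $n\geq2$.

Given an ordered basis $b_1,\ldots,b_n$ of an even lattice $M$, let $M_i=\OO b_1+\cdots+\OO b_i$. Let $d_i$ be the value of $Q$ on the projection of $b_i$ orthogonal to $M_{i-1}$. The Gram determinant $d_1\cdots d_i$ of $M_i$ is rational and lies in $(\sqrt{-3})^{-i}\OO$. So, as far as they are defined,
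$$d_1,\qquad 3d_1d_2,\qquad 3d_1d_2d_3,\qquad 9d_1d_2d_3d_4$$
are positive integers. We may therefore choose, among all $M$ with $a(M)\neq0$ and all their ordered bases, one for which $(d_1,\ldots,d_n)$ is lexicographically least. We shall show that $M\simeq R_n$.

Minimality has two consequences. First, Lemma \ref{jacobi}(1) with $N=M_{n-1}$ gives
\begin{equation}\label{last}
d_n\leq(13-n)/12<1 .
\end{equation}
Second, let $B_{i,r}$ be the projection of $M_{i+r-1}$ orthogonal to $M_{i-1}$, a lattice of rank $r$.
\begin{quote}
$(*)$ If $B_{i,r}\simeq R_r(d_i)$ and $i+r\leq n$, then $d_{i+r}\geq(1-\rho_r)d_i$. If equality holds, then $B_{i,r+1}\simeq R_{r+1}(d_i)$.
\end{quote}
To see this, let $v$ be the projection of $b_{i+r}$ orthogonal to $M_{i-1}$, and let $\ell$ be the component of $v$ in $B_{i,r}\otimes\R$. After adding an element of $M_{i+r-1}$ to $b_{i+r}$, we may suppose that $\ell$ is reduced. Exchanging $b_i$ and $b_{i+r}$ cannot lower $d_i$, so
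$$d_i\leq Q(v)=d_{i+r}+Q(\ell)\leq d_{i+r}+\rho_rd_i .$$
In the case of equality, $Q(v)=d_i$ and $Q(\ell)=\rho_rd_i$. After rescaling by $1/d_i$, this is the construction of $R_{r+1}$ in \S\ref{lat}, which proves $(*)$.

The hypothesis of $(*)$ always holds for $r=1$, so $d_i\leq\frac32d_{i+1}$. With \eqref{last}, this gives the following upper bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & $d_1$ & $d_2$ & $d_3$ & $d_4$\\\hline
$2$ & $11/8$ & $11/12$ & & \\
$3$ & $15/8$ & $5/4$ & $5/6$ & \\
$4$ & $81/32$ & $27/16$ & $9/8$ & $3/4$\\\hline
\end{tabular}
\end{center}
So either $d_1=1$, or $d_1=2$ and $n=4$. In both cases $6d_2\in\Z$, so $d_2\leq\frac53$. If $d_2=\frac53$, then $n=4$ and $10d_3\in\Z$, which is incompatible with $\frac{10}9\leq d_3\leq\frac98$. Thus for every $n$, as far as these numbers are defined,
\begin{equation}\label{bounds}
d_2\leq\tfrac32,\qquad d_3\leq\tfrac98,\qquad d_4\leq\tfrac34 .
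\end{equation}

$\mathbf{d_1=1}$. Since $\rho_1=\frac13$, subtracting multiples of $b_{j-1},\ldots,b_1$ in turn from $b_j$ achieves
$$Q(b_j)\leq d_j+\tfrac13(d_1+\cdots+d_{j-1}),$$
without changing any $M_i$ or $d_i$. If $b_1,\ldots,b_{j-1}$ are roots, then $d_1,\ldots,d_{j-1}\leq1$, and \eqref{bounds} gives $Q(b_j)<2$. By induction, all the $b_j$ are roots.

Let $r$ be the largest index with $M_r\simeq R_r$, and suppose that $r<n$. Taking $v=b_{r+1}$, we have $M_{r+1}=M_r[\ell,1]$ with $Q(\ell)<1$. This $\ell$ is reduced, since $Q$ is constant modulo $\Z$ on $\ell+M_r$. As $M_{r+1}\not\simeq R_{r+1}$, we must have $\ell=0$. So $b_{r+1}\perp M_r$ and $d_{r+1}=1$, whence $r+1<n$ by \eqref{last}.

Suppose that $r=1$, so that $d_2=1$. Then any two of the $b_j$ are orthogonal, since otherwise placing them first would lower $d_2$. This gives $d_n=1$, contrary to \eqref{last}.

So $r=2$ and $n=4$. Let $N=M_3=M_2\perp\OO b_3$. Then $M=N[\ell_0,1]$, with $\ell_0\neq0$ by \eqref{last}. If $c(\ell,1)\neq0$ then $\ell\perp M_2$, since otherwise the basis $b_1,b_2,v,b_3$ of $N[\ell,1]$ would lower $d_3$. Hence $\ell=\alpha b_3/\sqrt{-3}$, with $\alpha\in\OO$ and $|\alpha|^2<3$. So $\ell$ is zero or one of the six unit multiples of $\ell_0$, and for each of those six, $c(\ell,1)=a(M)$. Lemma \ref{jacobi}(2), with $z=b_3\otimes1+b_1\otimes i$, now reads $4a(M)=0$. This contradiction shows that $r=n$, as required.

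$\mathbf{d_1=2}$. We show that this case does not occur. Here $n=4$, and $6d_2$, $6d_2d_3$ and $18d_2d_3d_4$ are integers. Together with $d_{i+1}\geq\frac23d_i$ and \eqref{bounds}, the first two of these conditions leave four possibilities for $(d_2,d_3)$.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$(d_2,d_3)$ & range of $d_4$ & range of $18d_2d_3d_4$\\\hline
$(4/3,\,1)$ & $[2/3,\,3/4]$ & $[16,\,18]$\\
$(4/3,\,9/8)$ & $\{3/4\}$ & $\{81/4\}$\\
$(3/2,\,1)$ & $\{3/4\}$ & $\{81/4\}$\\
$(3/2,\,10/9)$ & $[20/27,\,3/4]$ & $[200/9,\,45/2]$\\\hline
\end{tabular}
\end{center}
The lower bound on $d_4$ is $\frac23d_3$, except in the third row. There $d_3=\frac23d_2$, so $(*)$ gives $B_{2,2}\simeq R_2(d_2)$ and then $d_4\geq\frac12d_2$. Only the first row has an integer in the last column. Hence $d_2=\frac23d_1$ and $d_3=\frac12d_1$, and two applications of $(*)$ show that $N:=M_3\simeq R_3(2)$.

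As $d_1=2$ is minimal, $c(\ell,1)=0$ for all $\ell$. By \eqref{shift}, it follows that $c(\ell,2)\neq0$ only for reduced $\ell$, and these have $Q(\ell)\leq2\rho_3=\frac43$. On $R_3^*$ the form $Q$ takes values in $\Z\cup(\frac23+\Z)$, so the same is true of $2Q$ on $N^*$. Therefore
$$c(\ell,2)\neq0\implies Q(\ell)\in\{0,\tfrac13,\tfrac12,\tfrac56,1,\tfrac43\}.$$
Moreover, if $c(\ell,2)\neq0$ and $Q(\ell)=\frac43$, then $N[\ell,2]\simeq R_4(2)$ by \S\ref{lat}.

Write $M=N[\ell_0,t]$ with $\ell_0$ reduced. Then $t=d_4+Q(\ell_0)\leq\frac34+\frac43<3$, so $t=2$ and $Q(\ell_0)\geq\frac54$. Thus $Q(\ell_0)=\frac43$ and $M\simeq R_4(2)$. Now apply Lemma \ref{jacobi}(3) to
$$P=Q\,(Q-\tfrac13)(Q-\tfrac12)(Q-\tfrac56)(Q-1),$$
which has degree $10$. Every non-zero term of the sum equals $P(\ell_0)a(M)$, and there is at least one such term. So the sum is not zero, a contradiction.
\end{proof}

\section{The five even unimodular lattices of rank $12$}
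For $F\in\MM_m$ and $0\leq i\leq m$, let $\lambda_i(F)$ be $72^{-i}$ times the coefficient of $q_1\cdots q_i$ in $F(\diag(\tau_1,\ldots,\tau_m))$, where $q_r=e(\tau_r)$. On diagonal matrices, $\theta^{(m)}(L_j)$ is the product of the series $\theta^{(1)}(L_j)(\tau_r)=1+72x_jq_r+\cdots$. Hence
\begin{equation}\label{moment}
\lambda_i(\theta^{(m)}(L_j))=x_j^{\,i}.
\end{equation}

\begin{prop}\label{dim}
For $0\leq m\leq4$, the map $(\lambda_0,\ldots,\lambda_m):\MM_m\to\C^{m+1}$ is an isomorphism, and $\MM_m$ is spanned by theta series. For $m\geq1$, the subspace $\CS_m$ is the line $\lambda_0=\cdots=\lambda_{m-1}=0$.
\end{prop}
\begin{proof}
Proposition \ref{vanish} and the Siegel operator give $\dim\MM_m\leq m+1$, by induction. The five numbers $x_j$ are distinct, so by \eqref{moment} and Vandermonde's determinant the span of the theta series maps onto $\C^{m+1}$. This proves the first assertion. The second follows from the first in degree $m-1$, because $\lambda_i(\Phi F)=\lambda_i(F)$ for $i<m$.
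\end{proof}

Let $x\in W$ be the function $L_j\mapsto x_j$, and let $W_m\subseteq W$ be the space of polynomials in $x$ of degree at most $m$. For $0\leq m\leq4$ it has dimension $m+1$. Let $w_m$ span the line $W_m\cap W_{m-1}^\perp$, where $W_{-1}=0$. Explicitly, we may take
\begin{align*}
w_0&=1,\\
w_1&=910-691x,\\
w_2&=20020-29552x+9235x^2,\\
w_3&=80080-174068x+103552x^2-16989x^3,
\end{align*}
and for $w_4$ the function with values $6220800,-69984,7680,-4455,40040$. Indeed, the vector $\bigl(w_m(L_j)/|\Aut(L_j)|\bigr)_j$ is proportional to the vector $(\gamma_{m,j})_j$ below, and one checks at once that $\sum_j\gamma_{m,j}x_j^{\,i}=0$ for $i<m$.
\begin{center}
\begin{tabular}{|c|rrrrr|}\hline
$m$ & $\gamma_{m,1}$ & $\gamma_{m,2}$ & $\gamma_{m,3}$ & $\gamma_{m,4}$ & $\gamma_{m,5}$\\\hline
$1$ & $55$ & $45320$ & $473121$ & $-448512$ & $-69984$\\
$2$ & $5$ & $1020$ & $-1809$ & $-512$ & $1296$\\
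$3$ & $1$ & $15$ & $-135$ & $200$ & $-81$\\
$4$ & $1$ & $-30$ & $135$ & $-160$ & $54$\\\hline
\end{tabular}
\end{center}
Evaluating at $x=10,4,2,1,0$ shows that the $w_m$ are the vectors listed in \cite[\S 11]{DF}. The names used there are in the second column of the next table.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$m$ & $w_m$ in \cite{DF} & $F_m$ & $A_m$\\\hline
$0$ & $v_1$ & $1$ & $[12]$\\
$1$ & $v_2$ & $\Delta$ & $\Delta_{11}\oplus[10]$\\
$2$ & $v_4$ & $I^{(2)}(g)$ & ${}^3\Delta_{10}[2]\oplus[8]$\\
$3$ & $v_8$ & $\FFF_{f,\Delta}$ & $\Delta_{11}\oplus{}^3\Delta_8[2]\oplus[6]$\\
$4$ & $v_9$ & $I^{(4)}(f)$ & ${}^3\Delta_8[4]\oplus[4]$\\\hline
\end{tabular}
\end{center}

\begin{thm}[Dummigan and Fretwell]\label{main}
Let $0\leq m\leq4$.
\begin{enumerate}
\item The vector $w_m$ has degree $m$, and $\Theta^{(m)}(w_m)$ is a non-zero multiple of $F_m$. In particular, the combination \eqref{HKN} vanishes for $m=3$, and for $m=4$ it is a non-zero multiple of the Ikeda lift $I^{(4)}(f)$.
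\item The vector $w_m$ is a Hecke eigenvector, with global Arthur parameter $A_m$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \eqref{moment}, $\lambda_i(\Theta^{(m)}(v))=(v,x^i)$ for all $v\in W$. So Proposition \ref{dim} gives
\begin{equation}\label{kernel}
\ker\Theta^{(m)}=W_m^\perp .
\end{equation}
Hence $w_m$ has degree $m$. For $m\geq1$, Proposition \ref{dim} also shows that $\Theta^{(m)}(w_m)$ spans $\CS_m$. It remains only to see that $F_m$ is a non-zero element of $\CS_m$.

$\mathbf{m=1,2,4}$. This is contained in Proposition \ref{lifts}(1).

$\mathbf{m=3}$. For fixed $Z$, the function $\tau\mapsto I^{(4)}(f)(\diag(Z,\tau))$ is a cusp form of weight $12$ for $\SL_2(\Z)$. So it equals $G(Z)\Delta(\tau)$, for some $G\in\CS_3$. By Proposition \ref{dim}, $\lambda_3(G)=72\,\lambda_4(I^{(4)}(f))\neq0$. The defining integral gives $\FFF_{f,\Delta}=\langle\Delta,\Delta\rangle G\neq0$.

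(2) Decompose $W$ into simultaneous eigenspaces for the Hecke operators away from $6$. For $1\leq m\leq4$, Proposition \ref{Liu} shows that $\Theta^{(m)}$ sends different eigenspaces into different eigenspaces. So its kernel is stable under these operators, and by \eqref{kernel} so is $W_m$. The space $W_0$ of constants is stable too. Hence each $w_m$ is an eigenvector away from $6$.

The constant $w_0$ generates the trivial representation, whose parameter is $[12]$. For $m\geq1$, part (1) and Propositions \ref{Liu} and \ref{lifts} show that the Euler factor formed from the $t_\pp(w_m)$ with $\pp\mid p$ is that of $L(A_m,s)$, for each $p\nmid6$. Complex conjugation preserves the number of roots, so it fixes each of the five classes. It also exchanges the Hecke operators at $\pp$ and $\overline\pp$. Thus $w_m$, like $A_m$, has the same parameter at $\pp$ and $\overline\pp$, and the equality of Euler factors shows that $t_\pp(w_m)$ is conjugate to $t_\pp(A_m)$. By inspection, the exponents of each $A_m$ at infinity are $\pm\frac12,\ldots,\pm\frac{11}2$.

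Finally, by Deligne's bound, the largest absolute value of an eigenvalue of $t_\pp(A_m)$ is $\Nm\pp^{(11-2m)/2}$. So the five systems of eigenvalues are distinct. The Hecke operators at $2$ and $3$ commute with those away from $6$, and therefore also preserve each line $\C w_m$.
\end{proof}

\begin{remar}
The theorem says that $\sum_j\gamma_{m,j}\theta^{(m)}(L_j)$ is a non-zero multiple of $F_m$, for $1\leq m\leq 4$. For $m=3$ and $4$ these are the combinations in \cite[Remark 11.2]{DF}. For $m=2$, the coefficients $1,840,-1206,-1024,2592$ in the version of that remark dated January 2021 are misprinted, since they do not sum to zero. The vector $v_4$ given there yields $10,2040,-3618,-1024,2592$, in agreement with our table.
\end{remar}

\end{document}
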